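\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\HS}{\mathrm{HS}}

\title{Basis properties of the complex Robin Laplacian\\ in two and higher dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Laplacian with boundary condition $\partial_\nu u+\alpha u=0$ is not self-adjoint when $\alpha$ is not real. On intervals and rectangles its root vectors nevertheless form a Riesz basis, and it has been an open problem whether this holds on general domains. We show that it does not. In every dimension $d\ge2$ there is a bounded $C^\infty$ domain on which a Riesz basis of eigenfunctions exists only for real $\alpha$. Generalized eigenfunctions do not restore the property, except possibly for countably many $\alpha$, and any prescribed non-real $\alpha$ can be kept out of this exceptional set. The proof separates variables between two flat parts of the boundary and turns the boundary condition into a double well problem with an approximate Jordan block. We also prove a positive result: on every bounded Lipschitz domain in the plane, and for every $\alpha$, the root vectors form a Riesz basis with brackets.

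\medskip\noindent
\textit{AMS subject classifications.} 35P10, 35J25, 47B44, 47A55, 46B15
\end{abstract}

\section{Introduction}

Robin conditions with a complex coefficient describe partially absorbing walls in acoustics and in wave guides. They also arise from integral operators with exponential kernels. Spek, Polner, Dijkstra and van Gils \cite{SPDG} converted the characteristic integral equation of a delayed neural field on a rectangle into a boundary value problem of this type. They separated variables, obtained two Sturm--Liouville problems with a complex Robin coefficient, and used the products of their eigenfunctions as a basis. Expansions of this kind are stable when the modes form a Riesz basis, so one would like to know when they do.

For the Laplacian on an interval the Riesz basis property is classical. Royer \cite{Roy15} used it for dissipative wave guides with a one-dimensional cross-section, and in \cite{Roy18} he stated the expectation that it fails in dimension two and higher. B\"ogli, Kennedy and Lang \cite{BKL} studied bounded Lipschitz domains. They showed that for non-real $\alpha$ there is no orthonormal basis of eigenfunctions, and that in every dimension the root vectors form a basis for Abel summation. They left the Riesz basis property for $d\ge2$ open. The general perturbation theorems \cite{Markus,MS} require the eigenvalues to be sparse compared with the strength of the perturbation. For instance, the theorem of Markus and Matsaev gives a basis with brackets for a perturbation subordinate to the power $p$ of the Laplacian if $p\le 1-d/2$. The trace inequality gives $p=1/2$ for the boundary term, which covers $d=1$ only. Failure of the Riesz basis property is known for periodic Schr\"odinger operators with complex potentials \cite{DM}, and nearly parallel modes have been computed for open optical cavities \cite{WKH}. We know of no earlier proof of failure for the Laplacian with a constant Robin coefficient.

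In this paper we answer the question in the negative in all dimensions $d\ge2$ (Theorem~\ref{thm:main}). A single smooth domain serves for all non-real $\alpha$. In the plane we also show that the basis property can always be recovered by grouping the eigenvalues (Theorem~\ref{thm:brackets}). This replaces Abel summation by unconditional convergence.

Our starting point is the procedure of \cite{SPDG}: solve the differential equation by separated solutions, and let the remaining boundary condition produce an equation for their coefficients. We apply it between two parallel flat faces, one of which is slightly deformed. The separation constant becomes a differential operator along the faces. At high frequency this gives a Schr\"odinger equation whose potential is the deformation multiplied by a \emph{non-real} factor. We choose the deformation so that two wells of this potential have different damping, and so that tunnelling between them exactly balances the difference.

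Several other ingredients are known. The high frequency modes are of bouncing ball type \cite{BB}. The double well is that of a Witten Laplacian, with quasimodes as in \cite{HKN}, and the use of quasimodes to detect non-normality follows Davies \cite{Dav99}. The generic simplicity argument is in the spirit of \cite{Henry,Uhl}. Deriving bases for dissipative operators from bounded interpolation goes back to Katsnelson \cite{Kats}; see also \cite{Nik}.

Section~\ref{sec:setting} introduces the operators, the domains and an obstruction to the Riesz basis property. In Section~\ref{sec:spectral} we show that this obstruction is present for a generic deformation. Section~\ref{sec:plane} treats arbitrary planar domains, and Section~\ref{sec:example} illustrates both results on a rectangle.

The eigenvalue problem is the following. For a bounded, connected Lipschitz domain $\Omega\subset\R^d$ with outward normal $\nu$, and for $\alpha\in\C$, we consider
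\begin{equation}\label{eq:robin}
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u+\alpha u=0\ \text{ on }\partial\Omega .
\end{equation}

\section{Functional analytic setting}\label{sec:setting}

Let $\gamma:H^1(\Omega)\to L^2(\partial\Omega)$ be the trace operator. It satisfies
\begin{equation}\label{eq:trace}
\|\gamma u\|^2\le C\|u\|\,\|u\|_{H^1}.
\end{equation}
Hence the form $\|\nabla u\|^2+\alpha\|\gamma u\|^2$ on $H^1(\Omega)$ is closed and sectorial. The associated operator $A$ in $L^2(\Omega)$ realizes \eqref{eq:robin} and has compact resolvent. It is symmetric with respect to the \emph{bilinear} form $\int_\Omega uv$.

A \emph{root vector} is a nonzero element of $\ker(A-\lambda)^j$ for some $\lambda$ and $j$. An eigenvalue is \emph{simple} if its algebraic multiplicity is one. A \emph{Riesz basis} is the image of an orthonormal basis under a bounded invertible operator. If $A$ has a Riesz basis of eigenfunctions, then it is similar to a normal operator. We say that the root vectors form a \emph{Riesz basis with brackets} if the spectrum splits into finite sets whose Riesz projections $P_n$ satisfy
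\begin{equation}\label{eq:brackets}
u=\sum_nP_nu,\qquad C^{-1}\|u\|^2\le\sum_n\|P_nu\|^2\le C\|u\|^2\qquad\forall u\in L^2(\Omega).
\end{equation}

We next describe the domains used in Section~\ref{sec:spectral}. Let $d\ge2$, write points as $(x,y)\in\R^{d-1}\times\R$, and put $r=|x|$. Fix a bounded, connected Lipschitz domain $\Omega_0$ that is invariant under the orthogonal group of the variable $x$ and satisfies
\[
\Omega_0\cap\{r<2\}=\{r<2,\ 0<y<1\}.
\]
It may be chosen convex with $C^\infty$ boundary. Let $\cR$ be the set of real $\rho\in C^\infty(\R)$ with support in $[0,1]$ and $\sup|\rho|<1/2$, with the $C^\infty$ topology. It is an open subset of a Fr\'echet space, so Baire's theorem applies to it. The functions with support in $(0,1)$ form a dense subset $\cR_0$.

For $\rho\in\cR$, let $\Omega_\rho$ be obtained from $\Omega_0$ by replacing the condition $0<y<1$ with $0<y<1+\rho(r)$ for $r<2$. This domain is smooth if $\Omega_0$ is. Let $A(\alpha,\rho)$ be the Robin Laplacian on $\Omega_\rho$. The functions that depend only on $(r,y)$ form a reducing subspace, and $A^\flat(\alpha,\rho)$ denotes the restriction to it.

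The unitary map $u\mapsto(1+\rho)^{1/2}u(x,(1+\rho)y)$ transfers all these operators to $L^2(\Omega_0)$, with the common form domain $H^1(\Omega_0)$. By the theory of sectorial forms \cite[Chapters VI and VII]{Kato}, the resolvents, regarded as maps from $L^2$ to $H^1$, are norm continuous in $(\alpha,\rho)$. They are also analytic in $\alpha$ and along straight lines in $\cR$.

\begin{defin}
Let $0<\eta\le1$. An operator $T$ has an \emph{$\eta$-chain} if there are $\lambda\in\C$, $\tau>0$ and $u,v\in D(T)$ with
\[
\tfrac12<\|u\|<3,\qquad\|v\|<2,\qquad\|(T-\lambda)u\|<\eta\tau,\qquad\|(T-\lambda)v-\tau u\|<\eta\tau .
\]
\end{defin}

\begin{lem}\label{lem:chain}
\emph{(a)} An operator that has $\eta$-chains for arbitrarily small $\eta$ is not similar to a normal operator.

\emph{(b)} The set of $(\alpha,\rho)$ for which $A^\flat(\alpha,\rho)$ has an $\eta$-chain is open.
\end{lem}
\begin{proof}
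(a) Let $T=SNS^{-1}$ with $N$ normal and $\|S^{-1}\|=1$. Put $u'=S^{-1}u$ and $v'=S^{-1}v$. Since $\|(N-\lambda)^*u'\|=\|(N-\lambda)u'\|<\eta\tau$,
\[
\tau\|u'\|^2\le|\langle(N-\lambda)v',u'\rangle|+3\eta\tau\le5\eta\tau .
\]
As $\|u'\|>1/(2\|S\|)$, we get $\eta\ge1/(20\|S\|^2)$.

(b) Let $T_j\to T$ in the norm resolvent sense, and let $z$ be in the resolvent set of $T$. Then $u_j=(T_j-z)^{-1}(T-z)u$ satisfies $u_j\to u$ and $T_ju_j\to Tu$. The same applies to $v$, and all the inequalities in the definition are strict.
\end{proof}

\section{Spectral properties of the deformed domain}\label{sec:spectral}

In Sections~\ref{s:boundary} and~\ref{s:well} we fix $\rho_0\in\cR_0$ and a compact interval $J=[r_-,r_+]\subset(0,1)$ on which $\rho_0$ vanishes. The large parameter is $k=n\pi$ with $n\in\mathbb N$, and all estimates are uniform for $\alpha$ in a fixed compact set. For a function of $r\in J$ we write $g=O_*(k^{-m})$ if for each $l\ge0$ there is a constant $C_l$ with
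\[
\sup_J|\partial_r^lg|\le C_l(\log k)^{C_l}k^{-m}.
\]
The ordinary symbol $O$ refers to the supremum norm. A prime denotes $\partial_r$, and
\[
\Delta_r=r^{2-d}\partial_r\,r^{d-2}\partial_r,\qquad\zeta=(1+2\alpha/k^2)^{1/2}=1+\alpha/k^2+O(k^{-4}).
\]

\subsection{From a partial differential equation to an equation on the boundary}\label{s:boundary}

The function
\[
\psi(y,\lambda)=\cos(y\sqrt\lambda)+\alpha\frac{\sin(y\sqrt\lambda)}{\sqrt\lambda}
\]
solves $\psi_{yy}+\lambda\psi=0$ and satisfies the Robin condition $-\psi_y+\alpha\psi=0$ at $y=0$. The characteristic function of the Sturm--Liouville problem on $(0,h)$ is
\begin{equation}\label{eq:G}
G(h,\lambda):=(\psi_y+\alpha\psi)(h,\lambda)
=-\frac{\lambda+\alpha^2}{\sqrt\lambda}\,\sin\Bigl(h\sqrt\lambda-2\arctan\frac{\alpha}{\sqrt\lambda}\Bigr).
\end{equation}
For large $k$ the contraction principle gives a solution $\mu$ of $\sqrt\mu=k+2\arctan(\alpha/\sqrt\mu)$ with
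\[
\sqrt\mu=k+2\alpha/k+O(k^{-3}),\qquad\mu=k^2+4\alpha+O(k^{-2}).
\]
Thus $G(1,\mu)=0$. We put $c_k=\partial_\lambda G(1,\mu)$.

\begin{lem}\label{lem:expansion}
We have $c_k=-\frac12(-1)^n+O(k^{-2})$. For complex $p,z$ with $|p|,|z|\le k^{1/2}$,
\[
c_k^{-1}G\Bigl(1-\frac p{2k^2},\,\mu+z\Bigr)=z-\zeta^2p+\frac1{k^2}\Bigl(\frac{z^2}4-pz-\frac{(z-p)^3}{24}\Bigr)+O\Bigl(\frac{(1+|p|+|z|)^5}{k^4}\Bigr).
\]
\end{lem}
\begin{proof}
Write the argument of the sine in \eqref{eq:G} as $k+\Phi(p,z)$, and let $m=1+|p|+|z|$. Taylor expansion gives
\[
\Phi=-\frac{p\sqrt\mu}{2k^2}+\frac z{2\sqrt\mu}+\frac1{k^3}\Bigl(\alpha z-\frac{pz}4-\frac{z^2}8\Bigr)+O(m^3k^{-5}),
\]
and $\Phi_z(0,0)=(2\sqrt\mu)^{-1}(1+2\alpha/k^2+O(k^{-4}))$. This yields the formula for $c_k$. Using $\mu/k^2=1+4\alpha/k^2+O(k^{-4})$, we also find
\[
\frac{\Phi}{\Phi_z(0,0)}=z-\zeta^2p-\frac1{k^2}\Bigl(\frac{pz}2+\frac{z^2}4\Bigr)+O(m^3k^{-4}).
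\]
It remains to multiply by $\sin\Phi/\Phi=1-(z-p)^2/(24k^2)+O(m^4k^{-4})$ and by the ratio of the prefactors in \eqref{eq:G} at $\mu+z$ and $\mu$, which is $1+z/(2k^2)+O(m^2k^{-4})$.
\end{proof}

What matters is that, up to order $k^{-2}$, the parameter $\alpha$ enters only through $\zeta^2$. We now replace $z$ by an operator. For a real function $p(r)$ define the real differential operator
\[
\cD_p=\tfrac14\Delta_r^2-p\Delta_r-\tfrac1{24}\bigl(\Delta_r^3-3p\Delta_r^2+3p^2\Delta_r-p^3\bigr)-p'\partial_r .
\]

\begin{prop}\label{prop:lift}
Let $p$ and $u=(u_1,u_2)^T$ be smooth functions of $r$ supported in the interior of $J$, with $p$ real and $p,u=O_*(1)$. Let $M=O_*(k^{-2})$ be a constant $2\times2$ matrix. Suppose that for some $0<c\le1/2$ the function
\begin{equation}\label{eq:e}
e:=(\Delta_r+M-\zeta^2p)u+k^{-2}\cD_pu
\end{equation}
satisfies both $e=O_*(k^{-2})$ and $e=O(k^{-2-c})$. Put $\rho=\rho_0-p/(2k^2)$. Then there is a vector $U=(U_1,U_2)^T$, supported in $\{r\in J\}$, with entries in the domain of $A^\flat=A^\flat(\alpha,\rho)$, such that
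\[
A^\flat U=(\mu+M)U+O(k^{-2-c}),\qquad U=u\cos(ky)+O(k^{-1/2}).
\]
\end{prop}
\begin{proof}
Over $J$ the domain is $0<y<h(r)$, where $h=1-p/(2k^2)$. Put $Z=\Delta_r+M$ and
\[
U^0(r,y)=\sum_{j=0}^3\frac1{j!}\,\partial_\lambda^j\psi(y,\mu)\,Z^ju(r).
\]
Each $\partial_\lambda^j\psi$ satisfies the Robin condition at $y=0$, and $\partial_\lambda^j\psi(y,\mu)=O(k^{-j})$ for $0\le y\le2$. In particular $U^0=u\cos(ky)+O(k^{-1/2})$. Since $(\partial_y^2+\lambda)\partial_\lambda^j\psi=-j\partial_\lambda^{j-1}\psi$, the sum telescopes under $\partial_y^2+\mu+Z$:
\[
(\Delta+\mu+M)U^0=\tfrac16\,\partial_\lambda^3\psi(y,\mu)\,Z^4u=O(k^{-5/2}).
\]

On $y=h(r)$ we have $h'=O_*(k^{-2})$ and $U^0_y=O_*(k)$, so
\[
g:=(\partial_\nu+\alpha)U^0=\sum_{j=0}^3\frac1{j!}\,\partial_\lambda^jG(h,\mu)Z^ju-h'U^0_r+O_*(k^{-3}).
\]
By Cauchy's estimates, Lemma~\ref{lem:expansion} may be differentiated in $p$ and $z$. It expresses the sum as $c_k$ times the polynomial of the lemma, with $z$ replaced by $Z$ and powers of $p$ placed on the left, applied to $u$. The error is $O_*(k^{-4})$. In the terms carrying the factor $k^{-2}$ we may replace $Z$ by $\Delta_r$ with the same error. Moreover $h\sqrt\mu=k+O_*(k^{-1})$, so $U^0_r=(-1)^nu'+O_*(k^{-1})$ on $y=h$, and
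\[
-h'U^0_r=-c_kk^{-2}p'u'+O_*(k^{-3}).
\]
Therefore $g=c_ke+O_*(k^{-3})$. It follows that $g=O_*(k^{-2})$ and $g=O(k^{-2-c})$.

To remove $g$, take a smooth function $\sigma(y)$ equal to $0$ for $y\le1/2$ and to $1$ for $y\ge3/4$, and put
\[
W=\frac{g(r)\,\sigma(y)}{(1+h'^2)^{1/2}}\cdot\frac{\sin k(y-h(r))}{k}.
\]
On $y=h$ we have $W=0$ and $\partial_\nu W=g$. The operator $\Delta+\mu$ maps the second factor to a function of size $O(k^{-1})$, because $\mu-k^2=O(1)$. The cross term in $\Delta W$ that contains $\sigma_y$ is $O(\sup|g|)$, and all other terms of $(\Delta+\mu+M)W$ are $O(k^{-5/2})$. Hence $U=U^0-W$, extended by zero, has the required properties.
\end{proof}

\subsection{A double well problem arising from the boundary condition}\label{s:well}

We construct data for Proposition~\ref{prop:lift}. Choose points $r_1<r_2$ in the interior of $J$, disjoint open intervals $I_j\ni r_j$, and a smooth function $w\ge0$ on $J$ with the following properties.
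\begin{itemize}
\item $w$ vanishes only at $r_1$ and $r_2$.
\item On $I_j$ we have $w\le1/4$ and $\Delta_rw=a_j$, where $a_1=1$ and $a_2=3$.
\item The maximum of $w$ on $[r_1,r_2]$ equals $1$ and is attained at a single, nondegenerate point.
\item $w>3$ at the ends of $J$.
\end{itemize}
To obtain $w$, solve $\Delta_rw=a_j$ near $r_j$ with $w(r_j)=w'(r_j)=0$, and extend. Choose $\theta_j\in C_c^\infty(I_j)$ with $0\le\theta_j\le1$ and $\theta_j=1$ near $r_j$. Choose also real cutoffs $\vartheta,\vartheta_1$ supported in the interior of $J$, with $\vartheta=1$ where $w\le3$ and $\vartheta_1=1$ near the support of $\vartheta$.

For large $t$ put $\phi=e^{-tw}$ and
\begin{gather*}
m_j=\int_J\theta_j\phi^2r^{d-2}\,dr,\qquad
\chi(r)=\int_{r_-}^r\Bigl(\frac{\theta_1}{m_1}-\frac{\theta_2}{m_2}\Bigr)\phi^2s^{d-2}\,ds,\\
f(r)=q\int_{r_-}^r\chi\,\phi^{-2}s^{2-d}\,ds,\qquad F_1=1-f,\qquad F_2=f,
\end{gather*}
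where $q$ is determined by $f(r_+)=1$. The function $\chi$ takes values in $[0,1]$. It equals $1$ between $I_1$ and $I_2$ and vanishes outside their convex hull, on which $w\le1$. Laplace's method gives $m_j\asymp t^{-1/2}$ and $q\asymp t^{1/2}e^{-2t}$. Thus
\[
\tau_j:=q/m_j\asymp te^{-2t},\qquad\tau:=\sqrt{\tau_1\tau_2}\asymp te^{-2t}.
\]
The operator $\cL=-\Delta_r+2tw'\partial_r$ equals $-\phi^{-2}r^{2-d}\partial_r\,r^{d-2}\phi^2\partial_r$. By construction we have the exact identity
\begin{equation}\label{eq:LF}
\cL F_1=-\cL F_2=\tau_1\theta_1-\tau_2\theta_2 .
\end{equation}

Fix a non-real $\alpha_0$, and let $k$ be a multiple of $\pi$ nearest to $(t|\imag\alpha_0|/\tau)^{1/2}$. Then
\begin{equation}\label{eq:k}
k\asymp e^t,\qquad\frac{t}{k^2\tau}\to\frac1{|\imag\alpha_0|}\quad\text{as }t\to\infty .
\end{equation}
Finally define
\begin{gather*}
V=\vartheta_1\phi^{-1}\Delta_r\phi=\vartheta_1(t^2w'^2-t\Delta_rw),\qquad
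\kappa=\tau_2-\tau_1-\frac{2t\real\alpha_0}{k^2},\\
p=V+\kappa\theta_1+k^{-2}\vartheta_1\phi^{-1}\cD_V\phi,\qquad u_j=\vartheta\,e^{-\zeta tw}F_j,\\
M=\begin{pmatrix}\tau_1+\kappa-\alpha t/k^2&-\tau_2\\-\tau_1&\tau_2-3\alpha t/k^2\end{pmatrix}.
\end{gather*}
Note that $p$ is real and does not depend on $\alpha$.

\begin{lem}\label{lem:well}
These data satisfy the hypotheses of Proposition~\ref{prop:lift} for some $c>0$. Moreover $u_j=\phi\theta_j+O(k^{-c})$.
\end{lem}
\begin{proof}
The functions $V$ and $\phi^{-1}\cD_V\phi$ are polynomials in $t$ with smooth coefficients, so $p=O_*(1)$. Clearly $M,\kappa,\tau_j=O_*(k^{-2})$. Since $w\le1$ on the support of $\chi$, the formula $f'=q\chi\phi^{-2}r^{2-d}$ gives
\begin{equation}\label{eq:fprime}
f=O_*(1),\qquad\phi\,\partial_r^lf=O_*(k^{-1})\quad(l\ge1).
\end{equation}
Also $e^{-\zeta tw}=\phi\,(1+O_*(k^{-2}))$, and hence $u=O_*(1)$.

Since $w\le1/4$ on $I_1\cup I_2$, we have $f=O(k^{-1})$ on $I_1$ and $1-f=O(k^{-1})$ on $I_2$. Outside the neighbourhoods of $r_1,r_2$ on which $\theta_1$ or $\theta_2$ equals $1$, the function $w$ is bounded below by a positive constant. Consequently, for some $c_0>0$,
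\begin{equation}\label{eq:small}
\phi(F_j-\theta_j),\quad\phi(\Delta_rw-a_j)F_j,\quad\phi(1-\theta_1)F_1,\quad\phi\theta_1F_2\quad\text{are all }O(k^{-c_0}).
\end{equation}
The first of these estimates proves the last assertion of the lemma.

Derivatives of $\vartheta$ are supported where $\phi\le e^{-3t}$. A direct computation therefore gives
\begin{multline*}
(-\Delta_r+\zeta^2V+\kappa\theta_1)u_j\\
=\vartheta e^{-\zeta tw}\Bigl[\cL F_j+2(\zeta-1)tw'F_j'+(\zeta-\zeta^2)t(\Delta_rw)F_j+\kappa\theta_1F_j\Bigr]+O_*(k^{-3}).
\end{multline*}
The right-hand side is $O_*(k^{-2})$. Its second term is $O_*(k^{-3})$ by \eqref{eq:fprime}. In the other terms we insert \eqref{eq:LF}, \eqref{eq:small} and $\zeta-\zeta^2=-\alpha/k^2+O(k^{-4})$. For $0<c<\min(c_0,1/2)$ this gives
\begin{equation}\label{eq:twolevel}
(-\Delta_r+\zeta^2V+\kappa\theta_1)u=Mu+O(k^{-2-c}),
\end{equation}
where the error is also $O_*(k^{-2})$.

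It remains to treat $\cD_p$. Write $u_j=\phi\cdot\vartheta e^{(1-\zeta)tw}F_j$. By \eqref{eq:fprime}, every term of $\cD_Vu_j$ in which a derivative falls on the factor after $\phi$ is $O_*(k^{-1})$. Since $p-V=O_*(k^{-2})$, we obtain
\[
\cD_pu=(\phi^{-1}\cD_V\phi)\,u+O_*(k^{-1}).
\]
The last term in the definition of $p$ cancels this contribution to \eqref{eq:e}. Thus
\[
e=(\Delta_r+M-\zeta^2V-\kappa\theta_1)u+O_*(k^{-3}),
\]
and \eqref{eq:twolevel} completes the proof.
\end{proof}

\begin{prop}\label{prop:dense}
Let $\alpha_0\notin\R$ and $0<\eta\le1$. Let $\mathcal G(\alpha_0,\eta)$ be the set of $\rho\in\cR$ such that $A^\flat(\alpha,\rho)$ has an $\eta$-chain for every $\alpha$ with $|\alpha-\alpha_0|\le\eta|\imag\alpha_0|/4$. Then $\mathcal G(\alpha_0,\eta)$ is open and dense in $\cR$.
\end{prop}
\begin{proof}
Openness follows from Lemma~\ref{lem:chain}(b) and the compactness of the disc. For density, take $\rho_0\in\cR_0$, an interval $J$ on which it vanishes, and $\rho=\rho_0-p/(2k^2)$. Then $\rho\to\rho_0$ in $\cR$ as $t\to\infty$. We show that $\rho\in\mathcal G(\alpha_0,\eta)$ for large $t$.

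Let $U$ be given by Proposition~\ref{prop:lift} and Lemma~\ref{lem:well}. Put $\hat U_j=(|S^{d-2}|m_j/2)^{-1/2}U_j$, where $|S^0|=2$. Since $U_j=\phi\theta_j\cos(ky)+O(k^{-c})$, the pair $\hat U_1,\hat U_2$ is asymptotically orthonormal. The normalization turns both off-diagonal entries of $M$ into $-q/\sqrt{m_1m_2}=-\tau$. By the choice of $\kappa$ and \eqref{eq:k},
\[
\frac{M_{11}-M_{22}}2=\frac{(\alpha-\real\alpha_0)t}{k^2}=\tau(s+o(1)),\qquad s:=\frac{\alpha-\real\alpha_0}{|\imag\alpha_0|}.
\]
Put $\lambda=\mu+(M_{11}+M_{22})/2$. Since $t^{1/4}k^{-2-c}=o(\tau)$, we have in $L^2$, uniformly in $\alpha$,
\[
(A^\flat-\lambda)\hat U_1=\tau(s\hat U_1-\hat U_2)+o(\tau),\qquad
(A^\flat-\lambda)\hat U_2=\tau(-\hat U_1-s\hat U_2)+o(\tau).
\]
Take $v=\hat U_1$ and $u=s\hat U_1-\hat U_2$. Then
\[
(A^\flat-\lambda)v=\tau u+o(\tau),\qquad(A^\flat-\lambda)u=\tau(s^2+1)v+o(\tau).
\]
The number $s$ lies within $\eta/4$ of $i$ or of $-i$, so $|s^2+1|\le9\eta/16$. Also $\|v\|\to1$ and $\|u\|^2\to1+|s|^2$. Hence $u,v$ form an $\eta$-chain for large $t$.
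\end{proof}

\subsection{Simplicity of the eigenvalues}

Approximate Jordan chains do not by themselves exclude a Riesz basis that contains generalized eigenfunctions. For this we need the following result.

\begin{prop}\label{prop:simple}
Let $\alpha\ne0$ and $R>0$. The set of $\rho\in\cR$ for which all eigenvalues of $A^\flat(\alpha,\rho)$ in $|\lambda|\le R$ are simple is open and dense.
\end{prop}
\begin{proof}
Openness follows from the continuity of the resolvent. Let $\mathcal U\subset\cR$ be open and nonempty. After shrinking $\mathcal U$, some circle $|\lambda|=R'>R$ avoids the spectrum for all $\rho\in\mathcal U$, and the total multiplicity inside it is constant. Choose a point of $\mathcal U$ at which the number of distinct eigenvalues inside the circle is maximal. Near this point no eigenvalue splits. Shrinking $\mathcal U$ again, we may assume that each of these eigenvalues has constant multiplicity. We show that this multiplicity is one.

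Suppose that an eigenvalue $\lambda(\rho)$, with Riesz projection $P(\rho)$, has multiplicity at least two. Put $N=(A^\flat-\lambda)P$, and let $l\ge1$ be the least integer such that $N^l=0$ throughout $\mathcal U$. Then $N^{l-1}P\ne0$ on a nonempty open subset of $\mathcal U$. Fix $\rho\in\cR_0$ in this subset, and let $r_0>0$ be such that $\rho=0$ on $[0,r_0]$.

There is a vector $g$ such that $u=N^{l-1}Pg$ is nonzero and $\int u^2=0$. Indeed, if $l=1$, the eigenspace has dimension at least two, so the quadratic form $\int u^2$ has a nontrivial zero on it. If $l\ge2$, any $u=N^{l-1}Pg$ has the form $(A^\flat-\lambda)v$, and $\int u^2=\int v\,(A^\flat-\lambda)u=0$.

Let $\dot\rho\in C_c^\infty((0,r_0))$ be real. Evaluating $N^{l-1}Pg$ at $\rho+\varepsilon\dot\rho$ gives a family of eigenfunctions that is differentiable in $\varepsilon$ and equals $u$ at $\varepsilon=0$. We pull the bilinear weak form of \eqref{eq:robin} back to $\Omega_\rho$ by $(x,y)\mapsto(x,(1+\varepsilon\dot\rho)y)$, test with $u$, and differentiate at $\varepsilon=0$. The terms containing the derivative of the eigenfunction cancel. The surface element has no first variation, because the boundary is flat over the support of $\dot\rho$. With the vector field $X=(0,\dot\rho(r)y)$ we obtain
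\[
\dot\lambda\int_{\Omega_\rho}u^2=\int_{\Omega_\rho}\Bigl[(\nabla u\cdot\nabla u-\lambda u^2)\dv X-2\nabla u\cdot(DX\,\nabla u)\Bigr].
\]
The function $u$ is smooth up to the flat faces, and the integrand is the divergence of $(\nabla u\cdot\nabla u-\lambda u^2)X-2(X\cdot\nabla u)\nabla u$. Using $u_y=-\alpha u$ on $y=1$ and $\int u^2=0$, we find
\[
\int_{|x|<r_0}\bigl(u_r^2-(\lambda+\alpha^2)u^2\bigr)(x,1)\;\dot\rho(|x|)\,dx=0.
\]
Since $\dot\rho$ is arbitrary, $u_r^2=(\lambda+\alpha^2)u^2$ on the disc $\{r<r_0,\ y=1\}$.

By symmetry, $u_r=0$ at the centre of this disc. If $\lambda+\alpha^2\ne0$, then $u$ vanishes at the centre too, and Gr\"onwall's inequality gives $u=0$ on the disc. If $\lambda+\alpha^2=0$, then $u$ is constant on the disc. In both cases $u$ has the same Cauchy data on the disc as a solution $Ce^{-\alpha y}$ of $-\Delta u=\lambda u$, with $C=0$ in the first case. By unique continuation, $u=Ce^{-\alpha y}$ in $\Omega_\rho$. The boundary condition at $y=0$ now reads $2\alpha C=0$. Hence $u=0$, a contradiction.
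\end{proof}

\subsection{Failure of the Riesz basis property}

We can now prove the first main result. Recall that a set is residual if it contains a countable intersection of open dense sets. In particular it contains functions that are arbitrarily small in $C^\infty$.

\begin{thm}\label{thm:main}
Let $d\ge2$, let $\Omega_0$ be as in Section~\ref{sec:setting}, and let $S\subset\C\setminus\R$ be countable. For all $\rho$ in a residual subset of $\cR$ the following holds.
\begin{itemize}
\item[(a)] For every non-real $\alpha$, the operator $A(\alpha,\rho)$ is not similar to a normal operator. In particular, $L^2(\Omega_\rho)$ has no Riesz basis of eigenfunctions.
\item[(b)] There is a countable set $E_\rho$, disjoint from $S$, such that for every non-real $\alpha\notin E_\rho$ the space $L^2(\Omega_\rho)$ has no Riesz basis of root vectors of $A(\alpha,\rho)$.
\end{itemize}
\end{thm}
\begin{proof}
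Enlarging $S$, we may assume that it is dense in $\C$. Let $\rho$ belong to all the sets $\mathcal G(\alpha_0,1/j)$ with $\alpha_0\in S$ and $j\in\mathbb N$, and to all the sets of Proposition~\ref{prop:simple} with $\alpha\in S$ and $R\in\mathbb N$. These are countably many open dense sets.

For each $j$, the discs $|\alpha-\alpha_0|\le|\imag\alpha_0|/(4j)$ with $\alpha_0\in S$ cover $\C\setminus\R$. So for every non-real $\alpha$, both $A^\flat(\alpha,\rho)$ and $A(\alpha,\rho)$ have $1/j$-chains for all $j$. By Lemma~\ref{lem:chain}(a), neither is similar to a normal operator. This proves (a).

Let $E_\rho$ be the set of $\alpha$ for which $A^\flat(\alpha,\rho)$ has an eigenvalue that is not simple. It is disjoint from $S$. Given $\alpha_1$ and $R$, take a circle of radius greater than $R$ that avoids the spectrum at $\alpha_1$. Near $\alpha_1$, the discriminant of the eigenvalues inside this circle is analytic in $\alpha$. It does not vanish on the dense set $S$, so its zeros are isolated. Hence $E_\rho$ is countable.

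Let $\alpha\notin E_\rho$ be non-real, and suppose that $A(\alpha,\rho)$ has a Riesz basis of root vectors. The Riesz projection of an eigenvalue fixes the basis vectors belonging to that eigenvalue and annihilates the others. These projections therefore satisfy \eqref{eq:brackets}. Their restrictions to the functions of $(r,y)$ are the Riesz projections of $A^\flat(\alpha,\rho)$, which have rank at most one. Thus $A^\flat(\alpha,\rho)$ has a Riesz basis of eigenfunctions and is similar to a normal operator. This contradicts the previous part of the proof.
\end{proof}

\section{Planar domains}\label{sec:plane}

In this section $\Omega\subset\R^2$ is an arbitrary bounded Lipschitz domain. After complex conjugation we may assume $\imag\alpha\ge0$. We work with $B=A+i$, for which
\begin{equation}\label{eq:diss}
\imag\langle Bu,u\rangle=\|u\|^2+\imag\alpha\,\|\gamma u\|^2 .
\end{equation}
Let $z_j=x_j+iy_j$ be the eigenvalues of $B$, repeated according to algebraic multiplicity. By \eqref{eq:trace} and \eqref{eq:diss},
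\begin{equation}\label{eq:parabola}
x_j\ge-C,\qquad1\le y_j\le C(1+|x_j|)^{1/2}.
\end{equation}

\subsection{Distribution of the eigenvalues}

The dimension enters through the following estimate.

\begin{lem}\label{lem:sum}
We have $\sum_{x_j\le\Lambda}y_j\le C\Lambda$ for all $\Lambda\ge1$. Moreover, the root vectors of $A$ are complete in $L^2(\Omega)$.
\end{lem}
\begin{proof}
It suffices to consider large $\Lambda$. Let $H$ be the Neumann Laplacian, with eigenvalues $\omega_l$ and orthonormal eigenfunctions $\varphi_l$. A Lipschitz domain has the extension property, so the heat kernel bound \cite[Theorem 2.4.4]{Dav89} gives
\[
\sum_le^{-s\omega_l}|\varphi_l|^2\le C(1+s^{-1})\quad\text{in }\Omega,\qquad s>0.
\]
This bound passes to the traces of the finite partial sums. Put $R_0=(H+i+\Lambda)^{-1}$. For the Hilbert--Schmidt norms we obtain
\[
\|R_0\|_\HS^2+\|\gamma R_0\|_\HS^2\le\sum_l\frac{1+\|\gamma\varphi_l\|^2}{(\omega_l+\Lambda)^2}
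\le C\int_0^\infty se^{-\Lambda s}(1+s^{-1})\,ds\le\frac C\Lambda .
\]
By \eqref{eq:trace}, $\|\gamma(H+\Lambda)^{-1/2}\|^2\le C\Lambda^{-1/2}$. Hence $\gamma R_0\gamma^*$ and $R_0\gamma^*$ tend to zero in norm as $\Lambda\to\infty$. The resolvent $R=(B+\Lambda)^{-1}$ satisfies
\[
R=R_0-\alpha R_0\gamma^*\gamma R,\qquad\gamma R=(I+\alpha\gamma R_0\gamma^*)^{-1}\gamma R_0 .
\]
Therefore $\|R\|_\HS^2+\|\gamma R\|_\HS^2\le C/\Lambda$.

Let $e_j$ be an orthonormal basis of the spectral subspace for $x_j\le\Lambda$ in which $B$ is triangular. Then $\langle Re_j,e_j\rangle=(z_j+\Lambda)^{-1}$, and \eqref{eq:diss} with $u=Re_j$ gives
\[
\sum_{x_j\le\Lambda}\frac{y_j}{|z_j+\Lambda|^2}=\sum_{x_j\le\Lambda}\bigl(\|Re_j\|^2+\imag\alpha\,\|\gamma Re_j\|^2\bigr)\le\frac C\Lambda .
\]
Since $|z_j+\Lambda|\le C\Lambda$ in this sum, the first assertion follows.

Completeness is known \cite{BKL}. It also follows from the Keldysh--Lidskii theorem \cite[Chapter V, \S6]{GK}, which states that an injective Hilbert--Schmidt operator with numerical range in a sector of opening $\pi/2$ and vertex $0$ has a complete system of root vectors. By \eqref{eq:trace}, this applies to $R$ for large $\Lambda$.
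\end{proof}

\begin{lem}\label{lem:contours}
There are $n_0\in\mathbb N$, $\delta>0$ and numbers $\xi_n\in[4^n,2\cdot4^n]$, $n\ge n_0$, with the following properties. The rectangles $Q_n=(\xi_n,\xi_{n+1})\times(0,4^n)$ contain all $z_j$ with $x_j\ge\xi_{n_0}$, and
\[
\prod_j\Bigl|\frac{z-z_j}{z-\bar z_j}\Bigr|\ge\delta\qquad\text{for all }z\in\partial Q_n,\ n\ge n_0 .
\]
\end{lem}
\begin{proof}
For $z=x+iy$ with $y\ge0$,
\begin{equation}\label{eq:logb}
\sum_j\log\Bigl|\frac{z-\bar z_j}{z-z_j}\Bigr|=\frac12\sum_j\log\Bigl(1+\frac{4yy_j}{|z-z_j|^2}\Bigr)\le\sum_j\frac{2yy_j}{|z-z_j|^2}.
\end{equation}
Let $\mathfrak m$ be the measure on $\R$ that gives mass $y_j$ to $x_j$ for each $j$. We claim that there are $K$, independent of $n$, and $\xi_n\in[4^n,2\cdot4^n]$ with
\begin{equation}\label{eq:maximal}
\mathfrak m([\xi_n-s,\xi_n+s])\le Ks\qquad\forall s>0.
\end{equation}
For $s\ge4^n$ this holds at every point of $[4^n,2\cdot4^n]$ by Lemma~\ref{lem:sum}. For $s<4^n$ only a part of $\mathfrak m$ of mass at most $C4^n$ is involved. By the weak type inequality for the Hardy--Littlewood maximal function, the points at which \eqref{eq:maximal} fails have Lebesgue measure at most $C4^n/K$. For large $K$ this is less than $4^n$, which proves the claim.

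From \eqref{eq:maximal} we get $y_j\le K|\xi_n-x_j|$ for all $j$. So for $z=\xi_n+iy$ we have $y\le|y-y_j|+K|\xi_n-x_j|$, and hence $(\xi_n-x_j)^2+y^2\le C|z-z_j|^2$. The right-hand side of \eqref{eq:logb} is then at most
\[
C\int\frac{y\,d\mathfrak m(x)}{(\xi_n-x)^2+y^2},
\]
which is bounded uniformly in $y$ and $n$ by \eqref{eq:maximal}. This settles the vertical sides.

For large $n$, \eqref{eq:parabola} shows that $Q_n$ contains all $z_j$ with $\xi_n\le x_j\le\xi_{n+1}$. It also shows that $|z-z_j|\ge c(4^n+|x_j|)$ for all $j$ when $z$ is on the upper side of $Q_n$. There \eqref{eq:logb} is at most $C\int4^n(4^n+|x|)^{-2}d\mathfrak m(x)$, which is bounded by Lemma~\ref{lem:sum}. On the lower side the product equals one.
\end{proof}

\subsection{Expansion with brackets}

We use two facts about the Hardy spaces $\mathcal H^p$ of the upper half-plane \cite[Chapters II and IV]{Garnett}. First, for $F\in L^\infty(\R)$ the distance from $F$ to $\mathcal H^\infty$ is the supremum of $|\int_\R Fg|$ over the unit ball of $\mathcal H^1$. Second, if a measure gives mass at most $C\ell$ to every square of side $\ell$ standing on the real axis, then the integral of $|g|$ against it is at most $C'\|g\|_{\mathcal H^1}$. This is Carleson's embedding theorem. We also use von Neumann's inequality, transferred by the Cayley transform: a matrix $T$ with $\imag T>0$ satisfies $\|F(T)\|\le\|F\|_\infty$ for all $F\in\mathcal H^\infty$.

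\begin{thm}\label{thm:brackets}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $\alpha\in\C$. Then the root vectors of $A$ form a Riesz basis with brackets in $L^2(\Omega)$. The brackets can be taken to be the parts of the spectrum in $\real\lambda<\xi_{n_0}$ and in the strips $\xi_n<\real\lambda<\xi_{n+1}$, $n\ge n_0$, for suitable $\xi_n\in[4^n,2\cdot4^n]$.
\end{thm}
\begin{proof}
Let $Q_n$ be as in Lemma~\ref{lem:contours}, and let $P_n$ be the Riesz projection of $B$ for $Q_n$. Arc length on the vertical and upper sides of all the $Q_n$ satisfies Carleson's condition. Indeed, consider a square of side $\ell$ standing on the real axis. The rectangles with $4^n\le\ell$ have total perimeter $O(\ell)$. The others meet the square only in vertical sides, and these lie on lines more than $\ell$ apart. The lower sides are disjoint intervals of $\R$. Hence
\begin{equation}\label{eq:carleson}
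\sum_n\int_{\partial Q_n}|g|\,|dz|\le C\|g\|_{\mathcal H^1}.
\end{equation}

Fix $N$ and signs $\varepsilon_n=\pm1$ for $n_0\le n\le N$. Let $Y$ be the range of $P_{n_0}+\dots+P_N$, let $T=B|_Y$, and let $b$ be the finite Blaschke product whose zeros are the eigenvalues of $T$, with algebraic multiplicity. Then $b(T)=0$. Each Blaschke factor has modulus at most one, so $|b|\ge\delta$ on every $\partial Q_n$ by Lemma~\ref{lem:contours}.

By Hermite interpolation there is a rational $F_0\in\mathcal H^\infty$ such that $(F_0-\varepsilon_n)/b$ is analytic in $Q_n$ for $n_0\le n\le N$. Then $F_0(T)=\sum\varepsilon_nP_n|_Y$. For rational $g\in\mathcal H^1$, which form a dense subset, the residue theorem and \eqref{eq:carleson} give
\[
\Bigl|\int_\R\frac{F_0\,g}{b}\,dx\Bigr|=\Bigl|\sum_{n=n_0}^N\varepsilon_n\oint_{\partial Q_n}\frac gb\,dz\Bigr|\le\frac C\delta\,\|g\|_{\mathcal H^1}.
\]
By duality there is $F_1\in\mathcal H^\infty$ with $\|F_0-bF_1\|_\infty\le2C/\delta$. Since $b(T)=0$, von Neumann's inequality yields
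\[
\Bigl\|\sum_{n=n_0}^N\varepsilon_nP_nu\Bigr\|\le\frac{2C}\delta\,\|u\|\qquad\forall u\in Y,
\]
with a constant independent of $N$ and of the signs.

The operator on the left is its own inverse on $Y$, so the reverse inequality holds as well. Averaging the squares over all signs shows that $\sum\|P_nu\|^2\asymp\|u\|^2$ on $Y$, uniformly in $N$. Adding the finite rank projection for $\real z<\xi_{n_0}$ changes only the constants. Thus \eqref{eq:brackets} holds on the span of all root vectors. This span is dense by Lemma~\ref{lem:sum}, so \eqref{eq:brackets} holds on $L^2(\Omega)$.
\end{proof}

\section{An example on a rectangle}\label{sec:example}

Take $\Omega_0=(-2,2)\times(0,1)$ and fix a non-real $\alpha$. For $\rho=0$ the variables separate as in \cite{SPDG}. The root vectors of each of the two Sturm--Liouville problems form a Riesz basis. Their products are root vectors of $A(\alpha,0)$ and form a Riesz basis of $L^2(\Omega_0)$.

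Now apply Theorem~\ref{thm:main} with $S=\{\alpha\}$. There are deformations $\rho$ of the upper side, arbitrarily small in $C^\infty$ and supported away from the corners, for which no choice of root vectors is a Riesz basis. By Theorem~\ref{thm:brackets}, the expansion on these same domains converges unconditionally once the eigenvalues are grouped. The corners play no role: both conclusions hold if we start from a longer rectangle with smoothly rounded corners.

\section{Conclusions}

The Riesz basis property of the complex Robin Laplacian, which holds on intervals and rectangles, fails on suitable smooth domains in every dimension $d\ge2$. This answers the question left open in \cite{BKL} and confirms the expectation in \cite{Roy18}. The reason is visible in the characteristic function of the separated problem. A real deformation of the boundary acts at high frequency as a real potential times $1+2\alpha/k^2$, and this small non-real factor is enough to make two modes coalesce approximately.

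In the plane, the sum of the imaginary parts of the eigenvalues grows at most linearly. This leaves room for contours that separate the spectrum, and gives a Riesz basis with brackets on every Lipschitz domain.

Some questions are not decided here. We do not know whether brackets always suffice when $d\ge3$, whether a counterexample can be convex, or whether the countable set in Theorem~\ref{thm:main}(b) is really needed. Our result excludes Riesz bases, but it does not exclude conditional Schauder bases of root vectors.

\begin{thebibliography}{99}
\bibitem{BB} V.~M. Babi\v c and V.~S. Buldyrev. \emph{Short-Wavelength Diffraction Theory}. Springer, 1991.
\bibitem{BKL} S.~B\"ogli, J.~B. Kennedy, and R.~Lang. On the eigenvalues of the Robin Laplacian with a complex parameter. \emph{Anal. Math. Phys.}, 12:39, 2022.
\bibitem{Dav89} E.~B. Davies. \emph{Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.
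\bibitem{Dav99} E.~B. Davies. Semi-classical states for non-self-adjoint Schr\"odinger operators. \emph{Comm. Math. Phys.}, 200:35--41, 1999.
\bibitem{DM} P.~Djakov and B.~Mityagin. Criteria for existence of Riesz bases consisting of root functions of Hill and 1D Dirac operators. \emph{J. Funct. Anal.}, 263:2300--2332, 2012.
\bibitem{Garnett} J.~B. Garnett. \emph{Bounded Analytic Functions}. Academic Press, 1981.
\bibitem{GK} I.~C. Gohberg and M.~G. Krein. \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}. American Mathematical Society, 1969.
\bibitem{HKN} B.~Helffer, M.~Klein, and F.~Nier. Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach. \emph{Mat. Contemp.}, 26:41--85, 2004.
\bibitem{Henry} D.~Henry. \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}. Cambridge University Press, 2005.
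\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.
\bibitem{Kats} V.~\`E. Katsnelson. Conditions under which systems of eigenvectors of some classes of operators form a basis. \emph{Funct. Anal. Appl.}, 1:122--132, 1967.
\bibitem{Markus} A.~S. Markus. \emph{Introduction to the Spectral Theory of Polynomial Operator Pencils}. American Mathematical Society, 1988.
\bibitem{MS} B.~Mityagin and P.~Siegl. Local form-subordination condition and Riesz basisness of root systems. \emph{J. Anal. Math.}, 139:83--119, 2019.
\bibitem{Nik} N.~K. Nikol'ski\u{\i}. \emph{Treatise on the Shift Operator}. Springer, 1986.
\bibitem{Roy15} J.~Royer. Exponential decay for the Schr\"odinger equation on a dissipative waveguide. \emph{Ann. Henri Poincar\'e}, 16:1807--1836, 2015. arXiv:1403.0424.
\bibitem{Roy18} J.~Royer. Local energy decay and diffusive phenomenon in a dissipative wave guide. \emph{J. Spectr. Theory}, 8:769--841, 2018. arXiv:1601.05299.
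\bibitem{SPDG} L.~Spek, M.~Polner, K.~Dijkstra, and S.~A. van Gils. Dynamics of delayed neural field models in two-dimensional spatial domains. arXiv:2009.08362, 2020.
\bibitem{Uhl} K.~Uhlenbeck. Generic properties of eigenfunctions. \emph{Amer. J. Math.}, 98:1059--1078, 1976.
\bibitem{WKH} J.~Wiersig, S.~W. Kim, and M.~Hentschel. Asymmetric scattering and nonorthogonal mode patterns in optical microspirals. \emph{Phys. Rev. A}, 78:053809, 2008.
\end{thebibliography}

\end{document}
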